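\documentclass[11pt]{article}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newtheorem{innerthm}{Theorem}
\newenvironment{restatedthm}[1]
	{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{restatedcor}[1]
	{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\fp}{\operatorname{f.p.}\!}
\let\Re\relax \let\Im\relax
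\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\begin{document}

\begin{center}
	{\bf \Large Positive definite functions on hyperbolic spaces:\\[4pt] dilations and curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
	We study how positive definiteness of a function of geodesic distance depends on the curvature of hyperbolic space. We prove that in every dimension the dilations $f(r) \mapsto f(ar)$, $a \geq 1$, preserve tempered positive definite functions, in particular all square integrable ones. For the cone of all positive definite functions this is true exactly when the dimension is at most five. The proofs use an explicit formula for the generator of dilations in the basis of spherical functions and a recursion in the dimension. As an application, we show that in dimensions up to five the linear programming bound for ball packings is monotone in the curvature.
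\end{abstract}

\tableofcontents

\section{Introduction}

Radial functions on the real hyperbolic space $\HH^d$, $d \geq 2$, of curvature $-1$ are expanded in eigenfunctions of the Hamiltonian
\begin{align} \label{H}
	H = -\partial_r^2 - 2\rho \coth r \, \partial_r, \qquad \rho = \frac{d-1}{2},
\end{align}
where $r$ is the distance from a fixed point. A continuous real function $f$ on $[0, \infty)$ is called \emph{positive definite on} $\HH^d$ if the matrix with entries $f(\operatorname{dist}(x_j, x_k))$ is positive semidefinite for any points $x_1, \dots, x_n \in \HH^d$. In Euclidean space this property does not depend on the scale. In hyperbolic space a change of scale is a change of curvature: $f(ar)$ is positive definite on $\HH^d$ if and only if $f(r)$ is positive definite on the space of curvature $-1/a^2$. We ask whether positive definiteness survives when the curvature increases, that is, whether it is preserved by dilations with $a > 1$.

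The corresponding comparison of flat space with the sphere is Gneiting's problem~\cite{Gn}: does a function that is positive definite on $\R^d$ and supported in $[0, \pi]$ remain positive definite on $\mathbb{S}^d$? The answer is affirmative in odd dimensions~\cite{NM}, see also~\cite{X}. In even dimensions counterexamples were found recently~\cite{HZ}, see also~\cite{FG, Ge}. In negative curvature the admissible scale parameters have been studied for particular kernels: the exponential one~\cite{FH}, the Gaussian one~\cite{FLH, DMOS} and the Mat\'ern family~\cite{L}. Transformations of the distance on the infinite-dimensional hyperbolic space are treated in~\cite{FH, BGKP}. For general functions on $\HH^d$ we have found neither a statement of the question nor a result on it in the literature.

In this paper we answer the question by passing to the spectral variable. First, we calculate the matrix elements of the generator $r \partial_r$ between different eigenfunctions of~\eqref{H} for $d = 2$ and $d = 3$, and find that they are positive. For $d = 2$ this is seen after a contour deformation, which turns them into integrals of positive functions over the sphere.

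Second, we pass from $d$ to $d + 2$. The raising operator between these dimensions does not intertwine the two generators. However, up to a constant, the generator in dimension $d + 2$ is a positive combination of the operator obtained from dimension $d$ and its transpose. Together with a minimum principle this settles the tempered spectrum in all dimensions, with no difference between even and odd ones.

Finally, we consider the complementary series. Here the same matrix elements stay positive up to dimension five, while from dimension six on we construct counterexamples.

The raising operator is classical~\cite{K}, and its analogues are known in the theory of positive definite functions as dimension walks, see~\cite{BC}. The derivation of positivity from a minimum principle for the generator is standard for Markov processes, and was applied to Dunkl operators by R\"osler~\cite{R}.

The next two subsections collect the known facts that we use. The results are stated after them.

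\subsection{Wave functions}

For the material of this subsection see~\cite{K} and~\cite{A}. The spherical functions
\begin{align} \label{phi}
	\vf_\lambda(r) = {}_2F_1\Bigl( \rho + \ii\lambda, \, \rho - \ii \lambda; \, \rho + \frac12; \, -\sinh^2 \frac{r}{2} \Bigr)
\end{align}
are even in $\lambda$ and in $r$, and satisfy
\begin{align}
	H \vf_\lambda = E_\lambda \, \vf_\lambda, \qquad E_\lambda = \lambda^2 + \rho^2, \qquad \vf_\lambda(0) = 1.
\end{align}
For $\ii \lambda \notin \mathbb{Z}$ they admit the Harish-Chandra decomposition
\begin{align} \label{HC}
	& \vf_\lambda = c(\lambda) \, \Phi_\lambda + c(-\lambda) \, \Phi_{-\lambda}, \qquad c(\lambda) = \frac{2^{2\rho - 1} \, \Gamma(\rho + \frac12) \, \Gamma(\ii\lambda)}{\sqrt{\pi} \; \Gamma(\rho + \ii \lambda)}, \\[4pt] \label{Phi}
	& \Phi_\lambda(r) = e^{(\ii \lambda - \rho) r} \, {}_2F_1\bigl(\rho, \, \rho - \ii\lambda; \, 1 - \ii\lambda; \, e^{-2r}\bigr).
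\end{align}
We also have the bounds
\begin{align} \label{b-real}
	& |\vf_\lambda(r)| \leq C (1 + r) \, e^{-\rho r}, \qquad |\vf'_\lambda(r)| \leq C E_\lambda (1 + r) \, e^{-\rho r}, && \lambda \in \R, \\[4pt] \label{b-im}
	& e^{(\sigma - \rho) r} \leq \vf_{\ii \sigma}(r) \leq 1, && 0 \leq \sigma \leq \rho.
\end{align}
The lower bound holds because $\vf_{\ii\sigma}(r)$ is an average of the functions $(\cosh r + \sinh r \cos \theta)^{\sigma - \rho}$ over $\theta$.

Denote the scalar product and the spherical transform by
\begin{align} \label{sp}
	\langle f, g \rangle = \int_0^\infty dr \; f(r) \, g(r) \, \sinh^{2\rho} r, \qquad \hat{f}(\mu) = \langle f, \vf_\mu \rangle.
\end{align}
Let $\Sc$ be the Fr\'echet space of real even smooth functions on $\R$ such that
\begin{align}
	\sup_{r \geq 0} \, (1 + r)^N e^{\rho r} \, | f^{(k)}(r) | < \infty \qquad \text{for all } k, N \geq 0.
\end{align}
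The spherical transform is a topological isomorphism of $\Sc$ onto the space of real even Schwartz functions. Its inverse is
\begin{align} \label{inv}
	f(r) = \int_0^\infty dm(\lambda) \; \hat{f}(\lambda) \, \vf_\lambda(r), \qquad dm(\lambda) = \frac{2^{2\rho} \, d\lambda}{2\pi \, |c(\lambda)|^2}.
\end{align}
For $d = 2$ we have $dm(\lambda) = \lambda \tanh \pi \lambda \, d\lambda$.

\subsection{Positive definite functions}

The function $\vf_\lambda$ is positive definite exactly when $\pm \lambda$ belongs to
\begin{align}
	\Sigma = [0, \infty) \cup \ii (0, \rho],
\end{align}
see~\cite{FK}. The imaginary part of $\Sigma$ is the \emph{complementary series}. By the Bochner--Godement theorem~\cite{Go}, a function $f$ is positive definite if and only if
\begin{align} \label{BG}
	f(r) = \int_\Sigma d\nu(\lambda) \; \vf_\lambda(r)
\end{align}
with a finite positive measure $\nu$, which is then unique. We call $f$ \emph{tempered} if $\nu$ is carried by $[0, \infty)$.

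By~\eqref{b-real} and~\eqref{b-im}, every positive definite function satisfies
\begin{align} \label{lower}
	f(r) \geq \nu\bigl( \ii [\sigma, \rho] \bigr) \, e^{(\sigma - \rho) r} - C (1 + r) \, e^{-\rho r}, \qquad 0 < \sigma \leq \rho.
\end{align}
Consequently, $f$ is tempered if and only if $f(r) = O\bigl((1 + r) e^{-\rho r}\bigr)$. By the same inequality, a positive definite function that is square integrable on $\HH^d$ is tempered. This includes all integrable and all compactly supported ones.

\subsection{Main results}

In Section~\ref{sec:temp} we prove the following statement.

\begin{restatedthm}{\ref{thm:temp}}
	Let $d \geq 2$ and $a \geq 1$. If $f(r)$ is a tempered positive definite function on $\HH^d$, then so is $f(ar)$.
\end{restatedthm}

Equivalently, for real $\lambda$ the function $\vf_\lambda(ar)$ is an average of the functions $\vf_\mu(r)$ over a probability measure on real $\mu$. The restriction $a \geq 1$ is necessary. Indeed, for $\lambda > 0$ the function $\vf_\lambda(ar)$ oscillates with amplitude of order $e^{-a\rho r}$, which contradicts~\eqref{lower} if $a < 1$.

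\begin{example}
	For $d = 3$ we have $\vf_\lambda(r) = \sin \lambda r / (\lambda \sinh r)$. If $a > 1$ and $\lambda, \mu > 0$, the spherical transform of $\vf_\lambda(ar)$ at the point $\mu$ equals
	\begin{align*}
		\frac{h(\mu - a\lambda) - h(\mu + a\lambda)}{2\lambda\mu}, \qquad h(\kappa) = \frac{\pi}{2a} \, \frac{\sin(\pi/a)}{\cosh (\pi \kappa / a) + \cos(\pi / a)}.
	\end{align*}
	It is positive because $h$ is a decreasing function of $|\kappa|$.
\end{example}

In Section~\ref{sec:compl} we determine the dimensions in which temperedness can be dropped.

\begin{restatedthm}{\ref{thm:small}}
	Let $2 \leq d \leq 5$ and $a \geq 1$. If $f(r)$ is positive definite on $\HH^d$, then so is $f(ar)$.
\end{restatedthm}

\begin{restatedthm}{\ref{thm:large}}
	Let $d \geq 6$, and let $a$ be a non-integer number such that $1 < a < (d - 1)/4$. Then there is a function $f(r)$, positive definite on $\HH^d$, such that $f(ar)$ is not positive definite on $\HH^d$.
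\end{restatedthm}

Thus, the cone of positive definite functions on the $d$-dimensional hyperbolic space increases with the curvature if and only if $d \leq 5$, while its tempered part does so for every $d$. In particular, suppose that $d \leq 5$ or that $f$ has compact support. Then the set of $a > 0$ for which $f(ar)$ is positive definite is either empty or a half-line.

In Section~\ref{sec:dual} we apply these theorems to the linear program of Cohn and Zhao~\cite[Section~5]{CZ}. Denote
\begin{align} \label{LP}
	N_d(\ell) = \inf \frac{f(0)}{\hat{f}(\ii \rho)},
\end{align}
where $f$ runs over continuous radial functions, integrable on $\HH^d$, such that $f \leq 0$ on $[\ell, \infty)$, $\hat{f} \geq 0$ on $\Sigma$ and $\hat{f}(\ii \rho) > 0$. Up to a factor depending only on $d$, this is their bound for the number of balls of diameter $\ell$ per unit volume. For its validity beyond periodic packings see~\cite{W}. The quantity $\ell^d N_d(\ell)$ is the same bound for balls of unit diameter in the space of curvature $-\ell^2$.

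\begin{restatedcor}{\ref{cor:LP}}
	For $2 \leq d \leq 5$ the function $\ell^d N_d(\ell)$ is non-increasing in $\ell > 0$.
\end{restatedcor}

For $d \geq 6$ we do not decide whether the whole cone is preserved by an individual dilation with integer $a$ or with $a \geq (d-1)/4$. Other symmetric spaces of rank one are not considered here.

\section{Tempered spectrum} \label{sec:temp}

\subsection{Generator of dilations}

Denote
\begin{align}
	D = r \partial_r, \qquad W = r \coth r.
\end{align}
Both $D$ and multiplication by $W$ are continuous operators on $\Sc$. The transpose of $D$ with respect to~\eqref{sp} is
\begin{align} \label{Dt}
	D^t = -D - 1 - 2\rho \, W.
\end{align}

\begin{definition}
	An operator $T$ on $\Sc$ has the \emph{minimum property} if for $f \in \Sc$ and $\mu \in \R$ the conditions $\hat{f} \geq 0$ on $\R$ and $\hat{f}(\mu) = 0$ imply $\widehat{Tf}(\mu) \geq 0$.
\end{definition}

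This property is preserved by sums, by multiplication by positive numbers and by addition of real constants. Since the transforms are even, it is enough to check it for $\mu \geq 0$. Note that under the above conditions $\hat{f}'(\mu) = 0$ as well.

\begin{proposition} \label{prop:min}
	For every $d \geq 2$ the operators $D$ and $D^t$ have the minimum property.
\end{proposition}

We prove it for $d = 3$ in Section~\ref{sec:three} and for $d = 2$ in Section~\ref{sec:two}. The step $d \to d + 2$ is made in Section~\ref{sec:raise}.

\subsection{Three dimensions} \label{sec:three}

Write $f = h/\sinh r$, where $h$ is an odd Schwartz function. Then
\begin{align}
	S(\mu) = \mu \hat{f}(\mu) = \int_0^\infty dr \; h(r) \sin \mu r,
\end{align}
and
\begin{align}
	Df = \frac{r h'}{\sinh r} - W f, \qquad D^t f = - \frac{r h'}{\sinh r} - f - W f.
\end{align}
The spherical transform of $rh'/\sinh r$ equals $-2\hat{f} - \mu \hat{f}'$, so it vanishes at a double zero of $\hat{f}$. Hence it remains to prove the minimum property for the operator $-W$.

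The classical formula
\begin{align} \label{n}
	W(r) = 1 + \int_\R d\kappa \; (1 - \cos \kappa r) \, n(\kappa), \qquad n(\kappa) = \frac{\pi}{4 \sinh^2 (\pi \kappa / 2)},
\end{align}
gives
\begin{align} \label{W3}
	-\mu \, \widehat{Wf}(\mu) = -S(\mu) + \int_\R d\kappa \; \biggl( \frac{S(\mu + \kappa) + S(\mu - \kappa)}{2} - S(\mu) \biggr) \, n(\kappa).
\end{align}
Let $\hat{f} \geq 0$ and $\hat{f}(\mu) = 0$. If $\mu > 0$, the odd function $S$ has a double zero at $\mu$, and the right hand side of~\eqref{W3} equals
\begin{align}
	\int_0^\infty d\lambda \; S(\lambda) \, \bigl( n(\lambda - \mu) - n(\lambda + \mu) \bigr) \geq 0.
\end{align}
If $\mu = 0$, then $S(\kappa) = O(\kappa^3)$. Differentiating~\eqref{W3} at zero and integrating by parts, we obtain
\begin{align}
	-\widehat{Wf}(0) = \int_\R d\kappa \; S'(\kappa) \, n(\kappa) = - \int_\R d\kappa \; S(\kappa) \, n'(\kappa) \geq 0.
\end{align}
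This proves Proposition~\ref{prop:min} for $d = 3$.

\subsection{Two dimensions} \label{sec:two}

In this subsection $d = 2$. The function $\vf_\lambda(r)$ is holomorphic in the strip $|\Im r| < \pi$, and on the boundary of this strip we use its limits from inside. Denote
\begin{align} \label{y}
	C_\lambda = \cosh \pi \lambda, \qquad y_\lambda(\theta) = \vf_\lambda(\ii \theta) = {}_2F_1\Bigl( \frac12 + \ii\lambda, \, \frac12 - \ii \lambda; \, 1; \, \sin^2 \frac{\theta}{2} \Bigr),
\end{align}
and consider two integrals
\begin{align}
	X_R(\lambda, \mu) = \int_0^R dr \; r \, \vf'_\lambda(r) \, \vf_\mu(r) \sinh r, \qquad Y(\lambda, \mu) = \int_0^\pi d\theta \; y'_\lambda(\theta) \, y_\mu(\theta) \sin \theta.
\end{align}
The second one converges, since its integrand has at most a logarithmic singularity at $\theta = \pi$. For $\lambda \in \R$ and for $\lambda \in \ii(0, 1/2)$ the series~\eqref{y} has positive coefficients. Therefore,
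\begin{align} \label{Ypos}
	Y(\lambda, \mu) > 0, \qquad \lambda, \mu \in \R \cup \ii (0, 1/2).
\end{align}
The two integrals are related by the following identity, which is proved in Appendix~\ref{app:contour}.

\begin{lemma} \label{lem:contour}
	For $\lambda, \mu \in \R \cup \ii \R$ and $R > 0$
	\begin{align} \label{contour}
		(C_\mu - C_\lambda)^2 \, X_R(\lambda, \mu) = \pi \, Y(\lambda, \mu) - (C_\mu - C_\lambda) \Im J_1 - \pi C_\lambda \Re J_2 - \pi \Im J_3,
	\end{align}
	where $J_k$ is the integral of $G_k(r) \, dr$ over the segment from $R$ to $R + \ii \pi$, and
	\begin{align} \label{G}
		G_1 = r \, G_2, \qquad G_2 = \vf'_\lambda(r) \, \vf_\mu(r - \ii \pi) \sinh r, \qquad G_3 = \vf'_\lambda(r) \, \vf_\mu(r) \sinh r.
	\end{align}
\end{lemma}

\begin{proposition} \label{prop:kernel}
	Let $\mu \in \R$ and $f \in \Sc$. Suppose that $\hat{f}$ has compact support and vanishes near $\pm \mu$. Then
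	\begin{align} \label{kernel}
		\widehat{Df}(\mu) = \int_0^\infty dm(\lambda) \; \frac{\pi \, Y(\lambda, \mu)}{(C_\lambda - C_\mu)^2} \, \hat{f}(\lambda), \qquad
		\widehat{D^t f}(\mu) = \int_0^\infty dm(\lambda) \; \frac{\pi \, Y(\mu, \lambda)}{(C_\lambda - C_\mu)^2} \, \hat{f}(\lambda).
	\end{align}
\end{proposition}

\begin{proof}
	By the inversion formula~\eqref{inv},
	\begin{align}
		\widehat{Df}(\mu) = \lim_{R \to \infty} \int_0^\infty dm(\lambda) \; \hat{f}(\lambda) \, X_R(\lambda, \mu).
	\end{align}
	Divide~\eqref{contour} by $(C_\mu - C_\lambda)^2$ and insert it here. In the three terms with $J_k$ the function $\vf'_\lambda(r)$ is integrated over $\lambda$ against a real even function from $C_c^\infty(\R)$. By Lemma~\ref{lem:packet}, on the segment $[R, R + \ii\pi]$ the result is $O(R^{-N} e^{-R/2})$ for every $N$. The product of the remaining factors in $G_k$ is $O(R^2 e^{R/2})$. Hence these three terms vanish in the limit, and we get the first formula.

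	For the second formula we write $\widehat{D^t f}(\mu) = \langle f, D \vf_\mu \rangle$ and argue in the same way with $X_R(\mu, \lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:min} for $d = 2$]
	Let $T$ be $D$ or $D^t$, and let $\hat{f} \geq 0$, $\hat{f}(\mu) = 0$, $\mu \geq 0$. If $\hat{f}$ satisfies the assumptions of Proposition~\ref{prop:kernel}, then $\widehat{Tf}(\mu) \geq 0$ by~\eqref{Ypos}. The assumption of compact support is removed by a cutoff at infinity, which converges in the Schwartz topology.

	It is left to cut off the neighbourhoods of $\pm \mu$. Choose even smooth functions $0 \leq \chi_\ve \leq 1$, equal to one near $\pm \mu$ and supported within distance $\ve$ of these points, with $\chi_\ve^{(j)} = O(\ve^{-j})$. Define $f_\ve \in \Sc$ by $\hat{f}_\ve = \chi_\ve \hat{f}$. We already know the required inequality for $f - f_\ve$, so it is enough to show that
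	\begin{align} \label{small}
		\widehat{T f_\ve}(\mu) = \langle f_\ve, T^t \vf_\mu \rangle \to 0, \qquad \ve \to 0.
	\end{align}
	Put $p = 3$ if $\mu > 0$ and $p = 4$ if $\mu = 0$. The function $\lambda \hat{f}(\lambda)$ vanishes at $\pm\mu$ to order at least $p - 1$, so
	\begin{align}
		\bigl\| \partial_\lambda^j (\lambda \hat{f}_\ve) \bigr\|_{L^1(\R)} = O(\ve^{p - j}).
	\end{align}
	Lemma~\ref{lem:packet} with $N = 0$ and $N = 4$ then gives
	\begin{align}
		|f_\ve(r)| \leq C \ve^p \, (1 + \ve r)^{-4} \, e^{-r/2}, \qquad r \geq 1.
	\end{align}
	On the other hand, $|T^t \vf_\mu(r)| \leq C (1 + r)^{p - 2} e^{-r/2}$. This follows from~\eqref{HC} for $\mu > 0$ and from~\eqref{b-real} for $\mu = 0$. Thus the contribution of $r \geq 1$ to~\eqref{small} is $O(\ve)$. For $r \leq 1$ the functions $f_\ve$ tend to zero uniformly by~\eqref{inv}.
\end{proof}

\subsection{Raising operator and exchange relation} \label{sec:raise}

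We mark objects related to dimension $d + 2$ with a plus sign. The raising operator and its transpose
\begin{align}
	\Lambda = - \frac{1}{\sinh r} \, \partial_r \colon \; \Sc \to \Sc_+, \qquad \Lambda^t = \sinh r \, \partial_r + d \cosh r \colon \; \Sc_+ \to \Sc
\end{align}
satisfy $\langle \Lambda f, g \rangle_+ = \langle f, \Lambda^t g \rangle$ and $\Lambda^t \Lambda = H$. Differentiation of~\eqref{phi} gives the first of the relations
\begin{align} \label{Lphi}
	\Lambda \vf_\lambda = \frac{E_\lambda}{d} \, \vf^+_\lambda, \qquad \Lambda^t \vf^+_\lambda = d \, \vf_\lambda,
\end{align}
and the second follows from $\Lambda^t \Lambda = H$. Therefore, with each transform taken in its own dimension,
\begin{align} \label{Lhat}
	\widehat{\Lambda f}(\mu) = d \, \hat{f}(\mu), \qquad \widehat{\Lambda^t g}(\mu) = \frac{E_\mu}{d} \, \hat{g}(\mu).
\end{align}
In particular, $\Lambda$ is a bijection of $\Sc$ onto $\Sc_+$.

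Direct calculation gives the exchange relation and its transpose
\begin{align} \label{exch}
	\Lambda D = Z \Lambda, \qquad D^t \Lambda^t = \Lambda^t Z^t,
\end{align}
where
\begin{align}
	Z = D + 1 + W, \qquad Z^t = -D - d \, W
\end{align}
are mutually transposed in dimension $d + 2$. By~\eqref{Dt}, in this dimension $D^t_+ = -D - 1 - (d + 1) W$. Comparing the three formulas, we find
\begin{align} \label{comb}
	(d - 1) \, D = d \, Z + Z^t - d, \qquad (d - 1) \, D^t_+ = Z + d \, Z^t - d.
\end{align}

\begin{proof}[End of the proof of Proposition~\ref{prop:min}]
	Assume the statement in dimension $d$. Let $g \in \Sc_+$, $\hat{g} \geq 0$ and $\hat{g}(\mu) = 0$. By~\eqref{Lhat}, the functions $\Lambda^{-1} g$ and $\Lambda^t g$ satisfy the same conditions in dimension $d$. Due to~\eqref{Lhat} and~\eqref{exch},
	\begin{align}
		\widehat{Zg}(\mu) = d \, \widehat{D \Lambda^{-1} g}(\mu) \geq 0, \qquad \widehat{Z^t g}(\mu) = \frac{d}{E_\mu} \, \widehat{D^t \Lambda^t g}(\mu) \geq 0.
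	\end{align}
	So $Z$ and $Z^t$ have the minimum property on $\Sc_+$. By~\eqref{comb}, the same is true for $D$ and $D^t_+$.
\end{proof}

\subsection{From generator to dilations}

The next lemma allows a source term, which will appear in Section~\ref{sec:compl}.

\begin{lemma} \label{lem:comp}
	Let $\tau \mapsto f_\tau$ be a continuously differentiable map from $[0, \tau_1]$ to $\Sc$ such that
	\begin{align}
		\partial_\tau f_\tau = D f_\tau + q_\tau,
	\end{align}
	where $\hat{f}_0 \geq 0$ and $\hat{q}_\tau \geq 0$ on $\R$. Then $\hat{f}_\tau \geq 0$ on $\R$ for all $\tau \in [0, \tau_1]$.
\end{lemma}

\begin{proof}
	The function $M(\mu) = \max_\tau |\hat{f}_\tau(\mu)|$ decays faster than any power. Choose $k \in \Sc$ such that $\hat{k} > 0$ and $\hat{k} \geq \sqrt{M}$. For example, take for $\hat{k}$ the convolution of $e^{-|\mu|} + \sup_{|\lambda| \geq |\mu| - 1} \sqrt{M(\lambda)}$ with an even nonnegative bump function of mass one supported in $[-1, 1]$.

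	Fix $\eta > 0$. There is a compact set $K \subset \R$ outside which $\sqrt{M} < \eta$, so that $\hat{f}_\tau + \eta \hat{k} > 0$ there for all $\tau$.

	Let $p_s \in \Sc$ be the heat kernel, $\hat{p}_s(\mu) = e^{-s E_\mu}$. The measures $p_s(r) \sinh^{2\rho} r \, dr$ are probability measures, which converge weakly to the point mass at zero as $s \to 0$. The function $D^t \vf_\mu(r)$ is continuous and bounded on $K \times [0, \infty)$, and equals $-d$ at $r = 0$. Hence we can choose $s$ such that
	\begin{align}
		\widehat{D p_s}(\mu) = \langle p_s, D^t \vf_\mu \rangle \leq -1, \qquad \mu \in K.
	\end{align}

	Let $\beta \geq 0$ be the least number such that $\hat{f}_\tau + \eta \hat{k} + \beta \hat{p}_s \geq 0$ on $[0, \tau_1] \times \R$. If $\beta > 0$, this function vanishes at some point $(\tau, \mu)$ with $\tau > 0$ and $\mu \in K$. At this point $\partial_\tau \hat{f}_\tau(\mu) \leq 0$, and therefore $\widehat{D f_\tau}(\mu) \leq 0$. Proposition~\ref{prop:min} applied to $f_\tau + \eta k + \beta p_s$ gives
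	\begin{align}
		0 \leq \widehat{D f_\tau}(\mu) + \eta \, \widehat{Dk}(\mu) + \beta \, \widehat{D p_s}(\mu) \leq \eta \sup \bigl| \widehat{Dk} \bigr| - \beta.
	\end{align}
	So in any case $\beta \leq \eta \sup | \widehat{Dk} |$. Since $\hat{p}_s \leq 1$, we obtain
	\begin{align}
		\hat{f}_\tau \geq - \eta \, \bigl( \sup \hat{k} + \sup \bigl| \widehat{Dk} \bigr| \bigr).
	\end{align}
	The function $k$ does not depend on $\eta$, and we let $\eta \to 0$.
\end{proof}

\begin{theorem} \label{thm:temp}
	Let $d \geq 2$ and $a \geq 1$. If $f(r)$ is a tempered positive definite function on $\HH^d$, then so is $f(ar)$.
\end{theorem}

\begin{proof}
	First, let $f \in \Sc$ and $\hat{f} \geq 0$. For $\tau \geq 0$ the functions $f_\tau(r) = f(e^\tau r)$ form a continuously differentiable curve in $\Sc$, and $\partial_\tau f_\tau = D f_\tau$. By Lemma~\ref{lem:comp} and~\eqref{inv} they are positive definite.

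	For real $\lambda$ the function $\vf_\lambda$ is a pointwise limit of such functions $f$, since we can concentrate the probability measure $\hat{f} \, dm$ near $|\lambda|$. Hence $\vf_\lambda(ar)$ is positive definite. By~\eqref{BG}, the same holds for $f(ar)$ with any tempered $f$. Finally, $f(ar) = O\bigl((1 + r) e^{-a\rho r}\bigr)$, so this function is tempered.
\end{proof}

\section{Complementary series} \label{sec:compl}

\subsection{Matrix elements} \label{sec:matrix}

The scalar products of wave functions from the complementary series diverge, and we use their finite parts. Call a function of large $r$ \emph{oscillating} if it is a finite linear combination of terms $r^k e^{\kappa r}$ with $\kappa \notin \R$, plus an exponentially small remainder. A nonzero constant is not oscillating. Indeed, an exponential polynomial with all exponents in $\Re \kappa \geq 0$ tends to zero only if it vanishes identically.

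If $G$ is continuous on $[0, \infty)$ and oscillating, then $\int_0^R G \, dr$ is the sum of a uniquely defined constant and an oscillating function of $R$. We denote this constant by $\fp \int_0^\infty G \, dr$. It is linear in $G$ and coincides with the usual integral if $G$ decays exponentially. If $G$ and $G'$ are oscillating, then $\fp \int_0^\infty G' \, dr = -G(0)$.

In this subsection one of the parameters $\lambda, \mu$ is real and positive, and the other equals $\ii \sigma$ with
\begin{align} \label{generic}
	0 < \sigma < 2, \qquad \sigma \neq \tfrac12, \, 1.
\end{align}
By~\eqref{HC} and~\eqref{Phi}, all integrands and boundary terms below are oscillating. We understand the scalar products~\eqref{sp} as finite parts, and may integrate by parts in them. The Wronskian identity
\begin{align}
	(E_\mu - E_\lambda) \, \vf_\lambda \vf_\mu \sinh^{2\rho} r = \partial_r \bigl[ (\vf'_\lambda \vf_\mu - \vf_\lambda \vf'_\mu) \sinh^{2\rho} r \bigr]
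\end{align}
and its derivative in $\lambda$ give the orthogonality relations
\begin{align} \label{orth}
	\langle \vf_\lambda, \vf_\mu \rangle = 0, \qquad \langle \partial_\lambda \vf_\lambda, \vf_\mu \rangle = 0.
\end{align}
Denote the matrix elements of the generator in dimension $d$ by
\begin{align}
	X_d(\lambda, \mu) = \langle D \vf_\lambda, \vf_\mu \rangle.
\end{align}

\begin{proposition} \label{prop:X}
	We have
	\begin{align} \label{X23}
		X_2(\lambda, \mu) = \frac{\pi \, Y(\lambda, \mu)}{(C_\lambda - C_\mu)^2}, \qquad X_3(\lambda, \mu) = \frac{\pi^2 \sinh \pi \lambda \, \sinh \pi \mu}{2 \lambda \mu \, (C_\lambda - C_\mu)^2}.
	\end{align}
	For $d = 2, 3$, with the eigenvalues $E_\lambda, E_\mu$ taken in dimension $d$,
	\begin{align} \label{Xrec}
		X_{d + 2}(\lambda, \mu) = \frac{d^2}{d - 1} \biggl( \frac{d \, X_d(\lambda, \mu)}{E_\lambda} + \frac{X_d(\mu, \lambda)}{E_\mu} \biggr).
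	\end{align}
\end{proposition}

\begin{proof}
	The first formula follows from Lemma~\ref{lem:contour}, because $J_1, J_2, J_3$ are oscillating functions of $R$. For the second one we write
	\begin{align}
		X_3(\lambda, \mu) = \frac{1}{\lambda \mu} \, \fp \int_0^\infty dr \; (\lambda r \cos \lambda r - W \sin \lambda r) \sin \mu r.
	\end{align}
	For $\Re \kappa \neq 0$ and $|\Im \kappa| < 2$ we have
	\begin{align}
		\fp \int_0^\infty dr \; r \, e^{\pm \ii \kappa r} = - \frac{1}{\kappa^2}, \qquad \int_0^\infty dr \; (W - r) \cos \kappa r = \frac{1}{\kappa^2} - \pi n(\kappa),
	\end{align}
	where $n$ is defined in~\eqref{n}. Hence $X_3 = \pi \bigl( n(\lambda - \mu) - n(\lambda + \mu) \bigr) / (2\lambda\mu)$, which is the stated expression.

	By~\eqref{generic}, $E_\lambda$ and $E_\mu$ are nonzero for $d = 2, 3$. From~\eqref{Lphi} and~\eqref{exch} we get
	\begin{align}
		\langle Z \vf^+_\lambda, \vf^+_\mu \rangle_+ = \frac{d}{E_\lambda} \, \langle \Lambda D \vf_\lambda, \vf^+_\mu \rangle_+ = \frac{d^2}{E_\lambda} \, X_d(\lambda, \mu).
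	\end{align}
	The matrix element of $Z^t$ is obtained by exchanging $\lambda$ and $\mu$. The first relation in~\eqref{comb} and the orthogonality~\eqref{orth} now give~\eqref{Xrec}.
\end{proof}

\begin{proposition} \label{prop:Xpos}
	Let $2 \leq d \leq 5$, $\mu > 0$, and let $\sigma < \rho$ satisfy~\eqref{generic}. Then $X_d(\ii \sigma, \mu) \geq 0$.
\end{proposition}

\begin{proof}
	For $d = 2$ this follows from~\eqref{Ypos}. For $d = 3$ the sign of $X_3(\ii\sigma, \mu)$ is that of $\sin \pi \sigma$, and $\sigma < 1$.

	\paragraph{Five dimensions.} Since $X_3$ is symmetric, the recursion~\eqref{Xrec} reads
	\begin{align}
		X_5(\ii \sigma, \mu) = \frac92 \, X_3(\ii \sigma, \mu) \biggl( \frac{3}{1 - \sigma^2} + \frac{1}{1 + \mu^2} \biggr).
	\end{align}
	For $\sigma < 1$ both factors are positive. For $1 < \sigma < 2$ both are negative, since $3/(1 - \sigma^2) < -1$.

	\paragraph{Four dimensions.} Here $\sigma < 3/2$. Put $\lambda = \ii \sigma$. The equation $(y'_\lambda \sin \theta)' = E_\lambda \, y_\lambda \sin \theta$ and~\eqref{Lphi} give
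	\begin{align} \label{v}
		v_\lambda(\theta) := \int_0^\theta d\theta' \; y_\lambda(\theta') \sin \theta' = \frac{y'_\lambda(\theta) \sin \theta}{E_\lambda} = \frac{\sin^2 \theta}{2} \; {}_2F_1\Bigl( \frac32 + \sigma, \, \frac32 - \sigma; \, 2; \, \sin^2 \frac{\theta}{2} \Bigr).
	\end{align}
	The first two expressions define $v_\mu$ in the same way. By~\eqref{X23} and~\eqref{Xrec},
	\begin{align}
		\frac{(C_\lambda - C_\mu)^2}{4\pi} \, X_4(\lambda, \mu) = \int_0^\pi d\theta \; (2 v_\lambda y_\mu + y_\lambda v_\mu) = \int_0^\pi d\theta \; B(\theta) \, y_\mu(\theta) \sin \theta,
	\end{align}
	where we changed the order of integration in the second term and denoted
	\begin{align}
		B(\theta) = \frac{2 v_\lambda(\theta)}{\sin \theta} + \int_\theta^\pi d\theta' \; y_\lambda(\theta').
	\end{align}
	Since $y_\mu > 0$, it is enough to show that $B \geq 0$. We have
	\begin{align}
		B'(\theta) = y_\lambda - \frac{2 v_\lambda \cos \theta}{\sin^2 \theta} = \sin \theta \; \partial_\theta \Bigl( \frac{v_\lambda}{\sin^2 \theta} \Bigr) \geq 0,
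	\end{align}
	because the series in~\eqref{v} has positive coefficients. At the initial point we integrate the series~\eqref{y} termwise and use Clausen's formula~\cite[(16.12.2)]{DLMF}:
	\begin{align}
		B(0) = \pi \; {}_3F_2\Bigl( \frac12 + \sigma, \, \frac12 - \sigma, \, \frac12; \, 1, \, 1; \, 1 \Bigr) = \pi \, \Bigl[ {}_2F_1\Bigl( \frac14 + \frac{\sigma}{2}, \, \frac14 - \frac{\sigma}{2}; \, 1; \, 1 \Bigr) \Bigr]^2 \geq 0.
	\end{align}
	Thus $B \geq 0$ on $[0, \pi)$.
\end{proof}

\subsection{Dimensions up to five}

For $\sigma > 0$ denote $b(\sigma) = c(-\ii \sigma) > 0$, and normalize the wave function by its leading term:
\begin{align} \label{psi}
	\psi_\sigma(r) = \frac{\vf_{\ii \sigma}(r)}{b(\sigma)} = e^{(\sigma - \rho) r} + \omega_\sigma(r).
\end{align}
By Lemma~\ref{lem:omega}, for $\sigma < 2$ the remainder $\omega_\sigma$ and all its derivatives decay exponentially faster than $e^{-\rho r}$.

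\begin{theorem} \label{thm:small}
	Let $2 \leq d \leq 5$ and $a \geq 1$. If $f(r)$ is positive definite on $\HH^d$, then so is $f(ar)$.
\end{theorem}

\begin{proof}
	By~\eqref{BG} and Theorem~\ref{thm:temp}, and since $\vf_{\ii \rho} = 1$, it is enough to consider $f = \psi_{\sigma_0}$ with $0 < \sigma_0 < \rho \leq 2$. Put
	\begin{align}
		\sigma(\tau) = \rho - e^\tau (\rho - \sigma_0),
	\end{align}
	and let $\tau_* > 0$ be the point where this function vanishes. For $0 \leq \tau < \tau_*$ the leading terms cancel in the difference
	\begin{align}
		f_\tau(r) = \psi_{\sigma_0}(e^\tau r) - \psi_{\sigma(\tau)}(r) = \omega_{\sigma_0}(e^\tau r) - \omega_{\sigma(\tau)}(r).
	\end{align}
	By Lemma~\ref{lem:omega}, this is a continuously differentiable curve in $\Sc$. It satisfies
	\begin{align}
		f_0 = 0, \qquad \partial_\tau f_\tau = D f_\tau + Q_{\sigma(\tau)}, \qquad Q_\sigma = D \psi_\sigma + (\rho - \sigma) \, \partial_\sigma \psi_\sigma.
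	\end{align}
	The leading terms cancel in $Q_\sigma$ as well, so $Q_\sigma$ belongs to $\Sc$ and depends continuously on $\sigma$. For $\mu > 0$ and $\sigma$ satisfying~\eqref{generic}, we calculate its transform term by term using finite parts. By~\eqref{orth} and Proposition~\ref{prop:Xpos},
	\begin{align}
		\hat{Q}_\sigma(\mu) = \frac{X_d(\ii \sigma, \mu)}{b(\sigma)} \geq 0.
	\end{align}
	By continuity, the inequality $\hat{Q}_\sigma(\mu) \geq 0$ holds for all $\mu \in \R$ and $\sigma \in (0, \rho)$. Lemma~\ref{lem:comp} now shows that $f_\tau$ is positive definite and tempered. Hence
	\begin{align}
		\psi_{\sigma_0}(e^\tau r) = \psi_{\sigma(\tau)}(r) + f_\tau(r)
	\end{align}
	is positive definite for $\tau < \tau_*$.

	It remains to consider $a \geq e^{\tau_*}$. As $\sigma \to 0$ we have $b(\sigma) \to \infty$, so $\psi_\sigma \to 0$ uniformly by~\eqref{b-im}. Therefore,
	\begin{align}
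		\psi_{\sigma_0}(ar) = \lim_{\tau \uparrow \tau_*} f_\tau(a e^{-\tau} r).
	\end{align}
	The functions under the limit are positive definite by Theorem~\ref{thm:temp}.
\end{proof}

\subsection{Dimensions six and higher}

If $\rho > 2$, the second term of the series~\eqref{Phi} may also decay more slowly than $e^{-\rho r}$. We show that after a dilation it violates the bound~\eqref{lower}.

\begin{theorem} \label{thm:large}
	Let $d \geq 6$, and let $a$ be a non-integer number such that $1 < a < (d - 1)/4$. Then there is a function $f(r)$, positive definite on $\HH^d$, such that $f(ar)$ is not positive definite on $\HH^d$.
\end{theorem}

\begin{proof}
	Since $2a < \rho$, we can choose $t > 0$ such that
	\begin{align}
		t_* = a(t + 2) < \rho, \qquad \sigma = \rho - t \notin \mathbb{Z}.
	\end{align}
	Then $2 < \sigma < \rho$, and $f = \psi_\sigma$ is positive definite. By~\eqref{HC} and~\eqref{Phi},
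	\begin{align} \label{fa}
		f(ar) = e^{-a t r} - \gamma \, e^{-t_* r} + O\bigl( e^{-(t_* + 2a) r} \bigr), \qquad \gamma = \frac{\rho t}{\sigma - 1} > 0,
	\end{align}
	and this expansion can be differentiated any number of times.

	The Hamiltonian acts on exponentials in a triangular way:
	\begin{align}
		H e^{-sr} = \ve(s) \, e^{-sr} + 4\rho s \sum_{j \geq 1} e^{-(s + 2j) r}, \qquad \ve(s) = s(2\rho - s).
	\end{align}
	Consider the operator
	\begin{align}
		P = \prod_{j = 0}^{\lfloor a \rfloor} \bigl( H - \ve(at + 2j) \bigr).
	\end{align}
	Apply its factors to $e^{-atr}$ in the order of increasing $j$. Each of them removes the leading term, so the result is a series that starts from the exponent $at + 2\lfloor a \rfloor + 2 > t_*$. Thus the first term of~\eqref{fa} contributes $o(e^{-t_* r})$ to $P^2 [f(ar)]$, and
	\begin{align} \label{neg}
		P^2 \bigl[ f(ar) \bigr] = - \gamma \prod_{j = 0}^{\lfloor a \rfloor} \bigl( \ve(t_*) - \ve(at + 2j) \bigr)^2 \, e^{-t_* r} + o(e^{-t_* r}).
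	\end{align}
	The product is nonzero. Indeed, $at + 2j < t_* < \rho$ because $a$ is not an integer, and $\ve(s)$ is strictly increasing on $[0, \rho]$.

	Suppose that the smooth kernel $f(a \operatorname{dist}(x, y))$ is positive definite. It remains so after we apply the same real differential operator in $x$ and in $y$. Taking the polynomial of the Laplacian that corresponds to $P$, we conclude that the function~\eqref{neg} is positive definite. This contradicts~\eqref{lower}, since $t_* < \rho$.
\end{proof}

\subsection{Transposed dilations and linear programming bound} \label{sec:dual}

Transposing the above theorems we obtain a way to stretch a function while keeping its transform nonnegative.

\begin{corollary} \label{cor:dual}
	Let $f$ be a continuous radial function, integrable on $\HH^d$. For $a \geq 1$ put
	\begin{align}
		f_a(r) = f(r/a) \, \biggl( \frac{\sinh (r/a)}{\sinh r} \biggr)^{d - 1}.
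	\end{align}
	If $\hat{f} \geq 0$ on $\R$, then $\hat{f}_a \geq 0$ on $\R$. If $d \leq 5$ and $\hat{f} \geq 0$ on $\Sigma$, then $\hat{f}_a \geq 0$ on $\Sigma$.
\end{corollary}

\begin{proof}
	The function $f_a$ is continuous and integrable. By Theorems~\ref{thm:temp} and~\ref{thm:small}, in both cases $\vf_\lambda(ar)$ has a representation~\eqref{BG} with a positive measure $\nu$. In the first case this measure is carried by $[0, \infty)$. Changing the integration variable and using Fubini's theorem, we get
	\begin{align} \label{fahat}
		\hat{f}_a(\lambda) = a \int_0^\infty dr \; f(r) \, \vf_\lambda(ar) \, \sinh^{2\rho} r = a \int_\Sigma d\nu(\mu) \; \hat{f}(\mu) \geq 0.
	\end{align}
\end{proof}

\begin{corollary} \label{cor:LP}
	For $2 \leq d \leq 5$ the function $\ell^d N_d(\ell)$ is non-increasing in $\ell > 0$.
\end{corollary}

\begin{proof}
	Let $f$ be admissible in~\eqref{LP} for the distance $\ell$. We have $f_a(0) = a^{1 - d} f(0)$, and $\hat{f}_a(\ii \rho) = a \hat{f}(\ii \rho)$ by~\eqref{fahat}. By Corollary~\ref{cor:dual}, $f_a$ is admissible for the distance $a\ell$. Hence $N_d(a\ell) \leq a^{-d} N_d(\ell)$.
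\end{proof}

\appendix

\section{Contour identity} \label{app:contour}

Here we prove Lemma~\ref{lem:contour}, so $d = 2$ and $\lambda, \mu \in \R \cup \ii \R$. From~\eqref{Phi} we have $\Phi_\lambda(x \pm \ii \pi) = \mp \ii e^{\mp \pi \lambda} \, \Phi_\lambda(x)$ for $x > 0$. Together with~\eqref{HC} and continuity in $\lambda$, this gives
\begin{align}
	\vf_\lambda(x + \ii \pi) - \vf_\lambda(x - \ii \pi) = -2\ii \, C_\lambda \, \vf_\lambda(x).
\end{align}
The two boundary values are complex conjugate. Therefore,
\begin{align} \label{bv}
	\vf_\lambda(x \pm \ii \pi) = N_\lambda(x) \mp \ii \, C_\lambda \, \vf_\lambda(x)
\end{align}
with a real function $N_\lambda$.

The functions~\eqref{G} are holomorphic inside the rectangle with vertices $0$, $R$, $R + \ii\pi$, $\ii \pi$. They are continuous up to its boundary, except for at most logarithmic singularities at the vertices $0$ and $\ii \pi$. At the latter vertex the pole of $\vf'_\lambda$ is compensated by $\sinh r$. By Cauchy's theorem,
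\begin{align} \label{cauchy}
	\int_0^R dx \; \bigl( G_k(x) - G_k(x + \ii \pi) \bigr) = \ii \int_0^\pi d\theta \; G_k(\ii \theta) - J_k.
\end{align}
On the imaginary axis $\vf'_\lambda(r) \sinh r = y'_\lambda(\theta) \sin \theta$ is real. So the first term on the right is real for $k = 1$, is imaginary for $k = 2$, and equals $\ii Y(\lambda, \mu)$ for $k = 3$.

Denote
\begin{align}
	[f, g] = \int_0^R dx \; f'(x) \, g(x) \sinh x.
\end{align}
By~\eqref{bv} and the relation $\sinh(x + \ii \pi) = - \sinh x$, the left hand sides of~\eqref{cauchy} are
\begin{align*}
	& k = 1\colon && \int_0^R dx \; \Bigl( x \, \vf'_\lambda \, (N_\mu + \ii C_\mu \vf_\mu) + (x + \ii \pi) \, (N'_\lambda - \ii C_\lambda \vf'_\lambda) \, \vf_\mu \Bigr) \sinh x, \\[4pt]
	& k = 2\colon && [\vf_\lambda, \, N_\mu + \ii C_\mu \vf_\mu] + [N_\lambda - \ii C_\lambda \vf_\lambda, \, \vf_\mu], \\[4pt]
	& k = 3\colon && [\vf_\lambda, \vf_\mu] + [N_\lambda - \ii C_\lambda \vf_\lambda, \, N_\mu - \ii C_\mu \vf_\mu].
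\end{align*}
Taking the imaginary part for $k = 1, 3$ and the real part for $k = 2$, we arrive at the system
\begin{align} \label{s1}
	(C_\mu - C_\lambda) \, X_R(\lambda, \mu) + \pi \, [N_\lambda, \vf_\mu] & = - \Im J_1, \\[4pt]
	[\vf_\lambda, N_\mu] + [N_\lambda, \vf_\mu] & = - \Re J_2, \\[4pt]
	- C_\mu \, [N_\lambda, \vf_\mu] - C_\lambda \, [\vf_\lambda, N_\mu] & = Y(\lambda, \mu) - \Im J_3.
\end{align}
The last two equations give
\begin{align}
	-(C_\mu - C_\lambda) \, [N_\lambda, \vf_\mu] = Y(\lambda, \mu) - C_\lambda \Re J_2 - \Im J_3.
\end{align}
Multiplying~\eqref{s1} by $C_\mu - C_\lambda$ and inserting this expression, we obtain~\eqref{contour}.

\section{Bounds}

\subsection{Wave packets}

\begin{lemma} \label{lem:packet}
	Let $d = 2$, and let $g$ be an even smooth function supported in $[-L, L]$. Then the function
	\begin{align}
		F(r) = \int_0^\infty dm(\lambda) \; g(\lambda) \, \vf_\lambda(r)
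	\end{align}
	satisfies, for $\Re r \geq 1$, $|\Im r| \leq \pi$ and every integer $N \geq 0$, the bound
	\begin{align}
		|F(r)| + |F'(r)| \leq C(L, N) \, |r|^{-N} e^{-\Re r / 2} \, \sum_{j = 0}^N \bigl\| \partial_\lambda^j (\lambda g) \bigr\|_{L^1(\R)}.
	\end{align}
\end{lemma}

\begin{proof}
	By~\eqref{HC} and~\eqref{Phi},
	\begin{align}
		F(r) = e^{-r/2} \int_\R d\lambda \; e^{\ii \lambda r} \, \lambda g(\lambda) \, A(\lambda, r), \qquad A = c(\lambda) \tanh \pi \lambda \; {}_2F_1\Bigl( \frac12, \, \frac12 - \ii \lambda; \, 1 - \ii \lambda; \, e^{-2r} \Bigr).
	\end{align}
	The pole of $c(\lambda)$ at zero is cancelled by $\tanh \pi \lambda$. So $A$ is smooth, and its derivatives in $\lambda$ and $r$ are bounded for $|\lambda| \leq L$, $\Re r \geq 1$. The exponential $e^{\ii \lambda r}$ is bounded for $|\Im r| \leq \pi$. It remains to integrate by parts $N$ times in $\lambda$, in this formula and in its derivative with respect to $r$.
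\end{proof}

\subsection{Complementary series}

\begin{lemma} \label{lem:omega}
	For every compact set $I \subset (0, 2)$ there is $\ve > 0$ such that the remainder in~\eqref{psi} satisfies
	\begin{align}
		\bigl| \partial_\sigma^j \, \partial_r^k \, \omega_\sigma(r) \bigr| \leq C_{jk} \, e^{-(\rho + \ve) r}, \qquad \sigma \in I, \quad r \geq 1, \quad j, k \geq 0.
	\end{align}
\end{lemma}

\begin{proof}
	The function $b(\sigma)$ is holomorphic and has no zeros for $\Re \sigma > 0$, so $\omega_\sigma(r)$ is holomorphic in $\sigma$ in this half-plane. Choose a circle in the strip $0 < \Re \sigma < 2$ that encloses $I$ and the point $1$. On this circle the decomposition~\eqref{HC} holds, and it gives
	\begin{align}
		\partial_r^k \, \omega_\sigma(r) = O\bigl( e^{(\Re \sigma - 2 - \rho) r} + e^{-(\Re \sigma + \rho) r} \bigr)
	\end{align}
	uniformly. The statement follows from Cauchy's formula in $\sigma$.
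\end{proof}

\end{document}
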